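\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\tr}{\mathsf T}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fH}{\mathfrak H}

\title{Constructions of $t$-designs of every strength\\ from principal minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greaves and Suda gave conditions under which the $k$-subsets on which a matrix has a prescribed principal minor form a $t$-design.
Their examples have $t\leqslant 3$, and they asked which larger values of $t$ can occur.
We show that all of them do.
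For fixed $t$, every sufficiently large $v$, and every $k$ with $\min(k,v-k)\geqslant(\log v)^{20t}$, there is an integer matrix of order $v$ that produces a non-trivial $t$-design with block size $k$ in this way.
We also obtain a $5$-$(12,6,2)$ design from a skew-symmetric conference matrix, and every Steiner $2$-design from a suitable integer matrix.
\end{abstract}

\section{Introduction}

\subsection{Background}

A family $\fB$ of $k$-subsets (\emph{blocks}) of a $v$-set forms a \textbf{$t$-$(v,k,\lambda)$ design} if each $t$-subset lies in exactly $\lambda$ blocks.
Blocks are never repeated, and the design is \textbf{non-trivial} if some, but not all, $k$-subsets are blocks.
Teirlinck~\cite{T} proved that non-trivial $t$-designs exist for every $t$.
Far-reaching existence theorems were later obtained by Kuperberg, Lovett, and Peled~\cite{KLP}, by Keevash~\cite{K}, and by Glock, K\"uhn, Lo, and Osthus~\cite{GKLO}.
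It is a separate matter to decide how large $t$ can be for a given algebraic source of designs.

The source considered here is the following.
For a $v\times v$ matrix $A$ and a number $a$, let $\fH_A(v,k,a)$ be the hypergraph on $\{1,\dots,v\}$ whose hyperedges are the $k$-subsets $\alpha$ for which the principal submatrix $A[\alpha]$ has determinant $a$.
Gunderson and Semeraro~\cite{GunSem} built $3$-designs from Paley tournaments, and Belkouche et al.~\cite{BBLZ} described these designs by $4\times4$ principal minors.
Greaves and Suda turned this observation into a general method.

\begin{theorem}[{\cite[Theorem 2.2]{GS}}]\label{thm:GS}
Suppose that the $k\times k$ principal minors of a diagonalisable complex matrix $A$ of order $v$ take exactly two values, one of which is $a$.
If, for $0\leqslant i\leqslant t$, all principal submatrices of order $v-i$ have the same coefficient of $x^{v-k-i}$ in their characteristic polynomials, then $\fH_A(v,k,a)$ is a $t$-design.
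\end{theorem}

Every design obtained in \cite{GS} has $t\leqslant3$ and $k\leqslant5$.
In \cite[Section 5]{GS}, the following are posed for arbitrary matrices $A$.

\begin{question}\label{q:GS}
{\rm(i)} For which $t\geqslant4$ can $\fH_A(v,k,a)$ be a $t$-design?
{\rm(ii)} Can it be a design with $k\geqslant6$?
{\rm(iii)} Can it be a symmetric design?
\end{question}

We are not aware of any earlier non-trivial example with $t\geqslant4$.

\subsection{Main results and their consequences}

We show that the construction has no bound on its strength.

\begin{theorem}\label{thm:main}
For every positive integer $t$ there exists $v_0$ with the following property.
If $v\geqslant v_0$ and
\[
\min(k,v-k)\geqslant(\log v)^{20t},
\]
then there are a $v\times v$ integer matrix $A$ and an integer $a\neq0$ such that $\fH_A(v,k,a)$ is a non-trivial $t$-design.
If $k$ is even and $k\leqslant v/2$, then $A$ can be taken to be skew-symmetric.
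\end{theorem}

This answers parts (i) and (ii) of Question~\ref{q:GS}, with no arithmetic condition on $v$ or $k$.
The proof replaces Theorem~\ref{thm:GS} by a different sufficient condition (Theorem~\ref{thm:des}), which also determines $\lambda$ and allows the minors to take many values.
It does not settle whether $t\geqslant4$ is possible with only two values; see Section~\ref{sec:open}.

The main observation is that a generic skew-symmetric block can do two things at once.
Its Pfaffians record exactly which of its points have been chosen, while the rest of the matrix sees only the parity of their number.
We use the Pfaffians to select large symmetric families of $k$-sets, and the parities to give each family a prescribed multiplicity without repeating any block.

Two ingredients have older roots.
Orthogonal arrays appear in Teirlinck's construction~\cite{T} of designs without repeated blocks, and repeated pairing of points together with parity conditions appears in work of Ajoodani-Namini~\cite{AN} on large sets.
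The matrix estimate in Lemma~\ref{lem:frac} is standard; see Wilson~\cite{W}.

We also give two explicit constructions.
The first reaches $t=5$ with a matrix of the kind studied in \cite{GS}.
The second applies to projective planes and so answers part (iii) of Question~\ref{q:GS}.

\begin{theorem}[Synopsis of Theorems~\ref{thm:12} and~\ref{thm:steiner}]
If $S$ is a skew-symmetric conference matrix of order $12$, then $\fH_S(12,6,25)$ is a $5$-$(12,6,2)$ design.
Every $2$-$(v,k,1)$ design with $k\geqslant3$ is of the form $\fH_A(v,k,a)$.
\end{theorem}

\subsection{Organisation}

Section~\ref{sec:des} converts certain weighted designs into matrices, provided that the weights are small enough.
Section~\ref{sec:weights} finds such weighted designs and completes the proof of Theorem~\ref{thm:main}.
The explicit constructions are in Section~\ref{sec:ex}, and Section~\ref{sec:open} records what remains open.

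\subsection{Notation}

We write $[v]=\{1,\dots,v\}$ and $(n)_t=n(n-1)\cdots(n-t+1)$.
Logarithms are natural.
The empty matrix has determinant and Pfaffian $1$.
For a family of sets $\fA$, let $\lambda_\fA(\beta)$ be the number of its members that contain $\beta$.
With $*$ an extra symbol, put $\gamma^*=\gamma$ if $|\gamma|$ is even and $\gamma^*=\gamma\cup\{*\}$ if $|\gamma|$ is odd.

A probability distribution on the $n$-subsets of a finite set, where $n\geqslant t$, is a \textbf{fractional $t$-design} if all $t$-subsets are equally likely to be contained in the random set.
By double counting and inclusion--exclusion, the intersection of the random set with any fixed set of size at most $t$ is then distributed as it is for a uniformly random $n$-subset.

\subsection{Preliminaries}

Let $U_1,\dots,U_n$ be disjoint sets, let $K_i$ be a skew-symmetric matrix indexed by $U_i\cup\{*\}$, and let $T$ be an $n\times n$ matrix, all over a field of characteristic zero.
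The \textbf{substitution} of $K_1,\dots,K_n$ into $T$ is the matrix $A$ indexed by $U_1\cup\dots\cup U_n$ with
\[
A_{xy}=\delta_{ij}(K_i)_{xy}+T_{ij}(K_i)_{x*}(K_j)_{y*}\qquad(x\in U_i,\ y\in U_j),
\]
where the first term is absent when $i\neq j$.
It is skew-symmetric whenever $T$ is.

\begin{lemma}\label{lem:parity}
Let $A$ be as above, let $\alpha\subset U_1\cup\dots\cup U_n$, and put $J=\{i: |\alpha\cap U_i|\text{ is odd}\}$. Then
\[
\det A[\alpha]=\det T[J]\prod_{i=1}^n\det K_i[(\alpha\cap U_i)^*].
\]
\end{lemma}

\begin{proof}
Put $M_i=K_i[\alpha\cap U_i]$, and let $u_i$ be the restriction of column $*$ of $K_i$ to $\alpha\cap U_i$.
Then $A[\alpha]=\bigoplus_i M_i+WTW^\tr$, where $W=\bigoplus_i u_i$.
If each $M_i$ is replaced by the invertible matrix $M_i'=M_i+xI$, the determinant becomes
\[
\det\left(I+T\operatorname{diag}(u_i^\tr M_i'^{-1}u_i)\right)\prod_i\det M_i'
=\sum_{S\subset[n]}\det T[S]\prod_{i\in S}u_i^\tr\adj(M_i')u_i\prod_{i\notin S}\det M_i'.
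\]
Now set $x=0$.
If $M_i$ has even order, then $\adj(M_i)$ is skew-symmetric, so $u_i^\tr\adj(M_i)u_i=0$.
If it has odd order, then $\det M_i=0$ and $u_i^\tr\adj(M_i)u_i=\det K_i[(\alpha\cap U_i)^*]$.
Only the term $S=J$ survives.
\end{proof}

We use two well-known facts about Pfaffians.
First, a skew-symmetric matrix with all entries above the diagonal equal to $1$ has all its principal minors of even order equal to $1$.
Second, if the entries above the diagonal are independent indeterminates (we call such a matrix \textbf{generic}), then the principal Pfaffians of positive even order are irreducible polynomials, no two of which are proportional.

The next lemma says that a family which is very nearly a $2t$-design carries an exact fractional $t$-design.

\begin{lemma}\label{lem:frac}
Let $2t\leqslant n\leqslant N-2t$, let $\fA$ be a family of $n$-subsets of $[N]$, and let $\kappa>0$. Suppose that
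\[
\left|\kappa\lambda_\fA(\gamma)-\binom{N-|\gamma|}{n-|\gamma|}\right|\leqslant N^{-4t}\binom Nn
\quad\text{whenever }|\gamma|\leqslant2t.
\]
Then some fractional $t$-design is supported on $\fA$.
\end{lemma}

\begin{proof}
Define symmetric matrices indexed by the $t$-subsets of $[N]$ by
\[
M_{\beta\beta'}=\binom{N-|\beta\cup\beta'|}{n-|\beta\cup\beta'|}\Big/\binom Nn,\qquad
M'_{\beta\beta'}=\kappa\lambda_\fA(\beta\cup\beta')\Big/\binom Nn .
\]
Vandermonde's identity gives $\binom NnM=\sum_{i=0}^t\binom{N-2t}{n-2t+i}Q_i$, where $(Q_i)_{\beta\beta'}=\binom{|\beta\cap\beta'|}{i}$.
Each $Q_i$ is a Gram matrix and $Q_t=I$.
Hence the least eigenvalue of $M$ is at least $\binom{N-2t}{n-t}/\binom Nn\geqslant N^{-2t}$.
In operator norm we have $\|M-M'\|\leqslant N^{-3t}$, so $M'$ is invertible and $\|M'^{-1}\|\leqslant2N^{2t}$.

Let $b$ and $b'$ be the diagonals of $M$ and $M'$, and put $c=M'^{-1}(b-b')$.
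Then $\sum_\beta|c_\beta|\leqslant N^t\cdot2N^{2t}\cdot N^{-4t}<1$, so $\varphi(\alpha)=1+\sum_{\beta\subset\alpha}c_\beta$ is positive.
For every $t$-set $\beta$,
\[
\kappa\binom Nn^{-1}\sum_{\alpha\in\fA,\ \alpha\supset\beta}\varphi(\alpha)=b'_\beta+(M'c)_\beta=b_\beta .
\]
This is positive and independent of $\beta$, so it remains only to normalise $\varphi$ on $\fA$.
\end{proof}

Finally, we need the following consequence of Azuma's inequality (see \cite{McD}).
If a function $f$ on the $n$-subsets of a set changes by at most $1$ when one element is exchanged, then a uniformly random $n$-subset satisfies
\begin{equation}\label{eq:azuma}
\Pr(|f-\mathbb Ef|\geqslant x)\leqslant2e^{-x^2/(2n)}.
\end{equation}

\section{Designs constructed from skew-symmetric matrices}\label{sec:des}

In this section we describe the families of $k$-sets that our matrices can select, and then construct the matrices.

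\subsection{Cells}

Fix $t$, $v$, and $k$, together with integers $h\geqslant0$, $g\geqslant1$, and an even integer $m\geqslant2$. Put $R=2tg$.

Let $V_0=[v]$.
For $0\leqslant\ell<h$, split $V_\ell$ into pairs and at most one \textbf{spare} element, and let $V_{\ell+1}$ be the set of these pairs.
Write $N_\ell=|V_\ell|$, and let $Z$ be the set of all spare elements.
We have built a forest of complete binary trees, with leaves $[v]$ and roots $V_h\cup Z$.
Ordering each pair identifies any two trees of height $h$.
Thus each permutation of $V_h$ induces a permutation of $[v]$, which we denote by the same symbol.

For $\alpha\subset[v]$, put $\alpha_0=\alpha$, and let $\alpha_{\ell+1}\subset V_{\ell+1}$ be the set of pairs that meet $\alpha_\ell$ in exactly one element.
Let $j_\ell(\alpha)$ be the number of pairs contained in $\alpha_\ell$, and let $Z(\alpha)=Z\cap(\alpha_0\cup\dots\cup\alpha_{h-1})$. Then
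\begin{equation}\label{eq:sizes}
|\alpha_{\ell+1}|=|\alpha_\ell|-2j_\ell(\alpha)-|Z(\alpha)\cap V_\ell|.
\end{equation}

Assume that $N_h\geqslant2Rm$.
Partition $V_h$ into $2R$ \textbf{classes} $X_{i,\varepsilon}$, where $i\in[R]$ and $\varepsilon\in\{0,1\}$, each identified with $[m]$, and a remainder $L$.
The \textbf{traces} of $Y\subset V_h$ are the sets $Y\cap X_{i,\varepsilon}$, regarded as subsets of $[m]$.
Call $Y$ \textbf{admissible} if its $2R$ traces are distinct and $|Y\cap X_{i,\varepsilon}|\equiv\varepsilon\pmod2$ for all $i$ and $\varepsilon$.

The group $G=\operatorname{Sym}(R)\times\operatorname{Sym}(R)$ acts on $V_h$: one factor permutes the classes $X_{i,0}$, the other permutes the classes $X_{i,1}$, and $L$ is fixed pointwise.
Its action on admissible sets is free.
A \textbf{cell} is a non-empty family of the form
\[
\{\alpha\subset[v] : |\alpha|=k,\ \ j_\ell(\alpha)=j_\ell\text{ for }0\leqslant\ell<h,\ \ Z(\alpha)=Z',\ \ \alpha_h\in\mathcal O\},
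\]
where the integers $j_\ell$ and the set $Z'\subset Z$ are given, and $\mathcal O$ is a $G$-orbit of admissible sets.
Distinct cells are disjoint.

\subsection{Matrices from weighted cells}

\begin{theorem}\label{thm:des}
Let $\fC_1,\dots,\fC_s$ be distinct cells, where $s\geqslant1$, and let $b,w_1,\dots,w_s$ be positive integers such that
\begin{enumerate}
\item $\sum_{e=1}^sw_e\lambda_{\fC_e}(\beta)=\lambda_0$ for every $t$-subset $\beta$ of $[v]$, and
\item $w_e\leqslant2^b$ for each $e\in[s]$, and $s+2b\leqslant g$.
\end{enumerate}
Then there are an invertible integer matrix $A$ and an integer $a\neq0$ such that $\fH_A(v,k,a)$ is a non-trivial $t$-$(v,k,\lambda)$ design with $\lambda=2^{R-s-2b}\lambda_0$.
If $k$ is even, the same holds with ``skew-symmetric'' in place of ``invertible''.
\end{theorem}

\begin{proof}
We first work over a field of rational functions over $\mathbb Q$.
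Let $K$ and $K'$ be generic skew-symmetric matrices indexed by $[m]\cup\{*\}$ and $L\cup Z\cup\{*\}$ respectively.
Their entries above the diagonal, together with $\xi_0,\dots,\xi_{h-1}$, $x_1,\dots,x_R$, $y$, and $z$, are independent indeterminates.
For $\alpha\subset[v]$, put $\alpha'=(\alpha_h\cap L)\cup Z(\alpha)$ and
\[
F(\alpha)=\Pf K'[(\alpha')^*]\ \prod_{\ell=0}^{h-1}\xi_\ell^{\,j_\ell(\alpha)}\ \prod_{i,\varepsilon}\Pf K[(\alpha_h\cap X_{i,\varepsilon})^*].
\]
By unique factorisation, $F(\alpha)^2$ determines the numbers $j_\ell(\alpha)$, the set $\alpha'$, and the multiset of traces of $\alpha_h$.
Conversely, these data determine $F(\alpha)$.
In particular, $F$ takes a constant value $F_e$ on $\fC_e$.
Define $\theta_1,\dots,\theta_g$ by
\[
\theta_e=\frac{y\,z^{1-w_e}}{F_e}\quad(e\in[s]),\qquad
\theta_{s+c}=\theta_{s+b+c}=z^{2^{c-1}}\quad(c\in[b]),\qquad
\theta_e=1\quad(e>s+2b).
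\]

\medskip\noindent\emph{The matrix.}
Partition $[R]$ into sets $I_1,\dots,I_g$ of size $2t$.
For $e\in[g]$, take two skew-symmetric matrices with all entries above the diagonal equal to $1$, one for $I_e\times\{0\}$ and one for $I_e\times\{1\}$.
Let $T_e$ be their substitution into $\left[\begin{smallmatrix}0&\theta_e\\-\theta_e&0\end{smallmatrix}\right]$.
By Lemma~\ref{lem:parity}, a principal minor of $T_e$ is $1$ if it uses an even number of indices from both halves, $\theta_e^2$ if it uses an odd number from both, and $0$ otherwise.
Let $T$ be obtained from $\bigoplus_eT_e$ by multiplying row $(i,\varepsilon)$ and column $(i,\varepsilon)$ by $x_i$, for all $i$ and $\varepsilon$.

Put $\tau=1$; when $k$ is even we also allow $\tau=0$.
Substitute into $T\oplus[\tau]$ a copy of $K$ for each class $X_{i,\varepsilon}$, and $K'$ for the last index.
The result is indexed by the roots $V_h\cup Z$.
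Then, for $\ell=h-1,\dots,0$ in turn, substitute
\[
\begin{bmatrix}0&\xi_\ell&1\\-\xi_\ell&0&1\\-1&-1&0\end{bmatrix}\text{ for each pair in }V_{\ell+1},
\qquad
\begin{bmatrix}0&1\\-1&0\end{bmatrix}\text{ for each other index},
\]
with $*$ as the last index in both cases.
This replaces each pair by its two elements and keeps the other indices.
The final matrix $A$ is indexed by $[v]$, and it is skew-symmetric if $\tau=0$.

Let $J(\alpha)$ be the set of $(i,\varepsilon)$ for which $|\alpha_h\cap X_{i,\varepsilon}|$ is odd.
Repeated use of Lemma~\ref{lem:parity} gives
\begin{equation}\label{eq:det}
\det A[\alpha]=F(\alpha)^2\det T[J(\alpha)]\cdot
\begin{cases}1&\text{if $|\alpha'|$ is even},\\ \tau&\text{if $|\alpha'|$ is odd}.\end{cases}
\end{equation}
Since $m$ is even, $J([v])=\emptyset$. Hence $\det A\neq0$ when $\tau=1$.

\medskip\noindent\emph{The hyperedges.}
Put $a=(y\,x_1\cdots x_R)^2$.
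For $\omega\in\{0,1\}^R$, let $\sigma_\omega$ be the involution that exchanges $X_{i,0}$ and $X_{i,1}$ for each $i$ with $\omega_i=1$.
Define $\pi=\pi(\omega)\in\{0,1\}^g$ by $\pi_e\equiv\sum_{i\in I_e}\omega_i\pmod2$, and put
\[
u=\sum_{c=1}^b2^{c-1}\pi_{s+c},\qquad u'=\sum_{c=1}^b2^{c-1}\pi_{s+b+c}.
\]
For $e\in[s]$, let $\Omega_e$ be the set of $\omega$ for which $(\pi_1,\dots,\pi_s)$ is the $e$-th unit vector and $u+u'=w_e-1$.
We claim that the set of hyperedges of $\fH_A(v,k,a)$ is
\begin{equation}\label{eq:blocks}
\fB=\bigcup_{e=1}^s\ \bigcup_{\omega\in\Omega_e}\sigma_\omega\fC_e .
\end{equation}

Let $|\alpha|=k$.
If the determinant in \eqref{eq:det} is non-zero, then its degree in $x_i$ is twice the number of $\varepsilon$ with $(i,\varepsilon)\in J(\alpha)$.
So both for hyperedges and for members of $\fB$, this number is $1$ for every $i$.
Assume that this is the case, and define $\omega$ by setting $\omega_i=1$ exactly when $(i,0)\in J(\alpha)$.

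By \eqref{eq:sizes}, we have $|\alpha_h|+|Z(\alpha)|\equiv k\pmod 2$.
Since $R$ is even, $|\alpha'|\equiv k\pmod2$, so the last factor in \eqref{eq:det} is $1$.
Since $|I_e|$ is even, $J(\alpha)$ meets both $I_e\times\{0\}$ and $I_e\times\{1\}$ in a set of parity $\pi_e$.
Therefore
\[
\det A[\alpha]=\Bigl(x_1\cdots x_R\,F(\alpha)\,z^{u+u'}\prod_{e=1}^s\bigl(y\,z^{1-w_e}/F_e\bigr)^{\pi_e}\Bigr)^2 .
\]
Comparing degrees in $y$ and $z$, we see that this equals $a$ if and only if $\omega\in\Omega_e$ and $F(\alpha)^2=F_e^2$ for some $e\in[s]$.
The traces of $\sigma_\omega\alpha_h$ are even on the classes $X_{i,0}$ and odd on the classes $X_{i,1}$.
Hence $F(\alpha)^2=F_e^2$ holds if and only if $\sigma_\omega\alpha\in\fC_e$.
This proves the claim.

The union in \eqref{eq:blocks} is disjoint, since $\alpha$ determines $\omega$ and $e$.
It is non-empty, and it misses $\fC_1$ because the zero vector lies in no $\Omega_e$.

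\medskip\noindent\emph{The design property.}
The equation $u+u'=w_e-1$ has exactly $w_e$ solutions with $0\leqslant u,u'<2^b$.
Thus $|\Omega_e|=2^{R-s-2b}w_e$.
As each $I_e$ has more than $t$ elements, any $t$ coordinates of $\omega$ are uniformly distributed on each fibre of $\pi$, and hence on each $\Omega_e$.
For a $t$-set $\beta$, the set $\sigma_\omega\beta$ depends on at most $t$ coordinates of $\omega$. Therefore
\[
\lambda_\fB(\beta)=\sum_{e=1}^s\sum_{\omega\in\Omega_e}\lambda_{\fC_e}(\sigma_\omega\beta)
=2^{-s-2b}\sum_{\omega\in\{0,1\}^R}\ \sum_{e=1}^sw_e\lambda_{\fC_e}(\sigma_\omega\beta)=2^{R-s-2b}\lambda_0 .
\]

Finally, choose rational values of the indeterminates at which all entries of $A$ are defined and the following finitely many non-zero rational functions do not vanish: $a$, the differences $\det A[\alpha]-a$ for $k$-sets $\alpha\notin\fB$, and $\det A$ if $\tau=1$.
Multiplying $A$ by a suitable positive integer, and $a$ by its $k$-th power, makes both integral and leaves the hypergraph unchanged.
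\end{proof}

\section{Weighted designs with small weights}\label{sec:weights}

We now satisfy the hypotheses of Theorem~\ref{thm:des}.
Fix $t$, let $v$ be sufficiently large, put $\Lambda=\log v$, and assume that $\Lambda^{20t}\leqslant k\leqslant v/2$.
Implied constants depend only on $t$.
Let $h$ be the least integer with $N_h<16k$, and put
\[
N=N_h,\qquad m=2\lceil\Lambda^2\rceil,\qquad g=\lfloor N/(4tm)\rfloor-1 .
\]
Then
\[
h\leqslant2\Lambda,\qquad 2k\leqslant N<16k,\qquad 4tm\leqslant|L|<8tm,\qquad g=\Omega(k/\Lambda^2).
\]

\subsection{Fractional designs on admissible sets}

\begin{lemma}\label{lem:top}
For each integer $n$ with $k/2\leqslant n\leqslant k$, some mixture of uniform distributions on $G$-orbits of admissible $n$-subsets of $V_h$ is a fractional $t$-design.
\end{lemma}

\begin{proof}
Let $Y$ contain each element of $V_h$ independently with probability $p=n/N\in[1/32,1/2]$.
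Put
\[
\eta=(1-2p(1-p))^{(m-2t)/2}=e^{-\Omega(\Lambda^2)}.
\]
Let $\mathcal E$ be the event that every trace of $Y$ has the parity required for admissibility, and fix $\gamma\subset V_h$ with $|\gamma|\leqslant2t$.

For $|\zeta|=1$, put $f_\pm=1-p\pm p\zeta$.
Both numbers have modulus at most $1$, and the smaller of $|f_+|^2$ and $|f_-|^2$ is at most their mean $1-2p(1-p)$.
By independence,
\begin{align*}
\mathbb E\bigl[\zeta^{|Y|}\mathbf 1_{\gamma\subset Y}\bigr]&=(p\zeta)^{|\gamma|}f_+^{|L\setminus\gamma|}\prod_Xf_+^{|X\setminus\gamma|},\\
4^R\,\mathbb E\bigl[\zeta^{|Y|}\mathbf 1_{\gamma\subset Y}\mathbf 1_{\mathcal E}\bigr]&=(p\zeta)^{|\gamma|}f_+^{|L\setminus\gamma|}\prod_X\bigl(f_+^{|X\setminus\gamma|}\pm f_-^{|X\setminus\gamma|}\bigr),
\end{align*}
where $X$ runs over the $2R$ classes, with suitable signs.
If $|f_-|\leqslant|f_+|$, these two expressions differ by at most $(1+\eta)^{2R}-1$.
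Otherwise $|f_+|^{|L\setminus\gamma|}\leqslant\eta$, and both have modulus at most $\eta(1+\eta)^{2R}$.
They therefore differ by $O(R\eta)$ on the whole unit circle, and so do their coefficients of $\zeta^n$.

Two given traces coincide with probability $(1-2p(1-p))^m\leqslant\eta$.
Independently, each of the other $2R-2$ traces has its required parity with probability at most $(1+|1-2p|^m)/2\leqslant(1+\eta)/2$.
So the probability that $\mathcal E$ holds and $Y$ is not admissible is $O(4^{-R}R^2\eta)$. Altogether,
\[
4^R\Pr(Y\text{ admissible},\ \gamma\subset Y,\ |Y|=n)=\Pr(\gamma\subset Y,\ |Y|=n)+O(R^2\eta).
\]

All $n$-sets are equally likely, and $\Pr(|Y|=n)\geqslant1/(N+1)$ because $n$ is the mode of $|Y|$.
Since $N^3\eta=o(N^{-4t})$, Lemma~\ref{lem:frac} applies to the admissible $n$-sets with $\kappa=4^R$.
Averaging the resulting fractional design over $G$ completes the proof.
\end{proof}

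\subsection{Fractional designs on typical cells}

For $\ell<h$, the mean number of pairs contained in a uniformly random $n$-subset of $V_\ell$ is
\[
\mu_\ell(n)=\frac{N_{\ell+1}\,n(n-1)}{N_\ell(N_\ell-1)}.
\]
For real $x\in[1,k]$, we have $0\leqslant2\mu_\ell(x)\leqslant k^2/N_\ell$, and $x-2\mu_\ell(x)$ has derivative in $[0,1]$.
Put $\bar k_0=k$ and $\bar k_{\ell+1}=\bar k_\ell-2\mu_\ell(\bar k_\ell)$.
Since $\sum_{\ell<h}k^2/N_\ell\leqslant k/8$, every $\bar k_\ell$ lies in $[7k/8,k]$.

Call an integer $n\leqslant k$ \textbf{typical at level $\ell$} if $|n-\bar k_\ell|\leqslant3\ell\sqrt k\,\Lambda$.
Any such $n$ is at least $k/2$.
By \eqref{eq:sizes}, the sizes $k_\ell=|\alpha_\ell|$ are constant on a cell.
The cell is \textbf{typical} if $k_\ell$ is typical at level $\ell$ for all $0\leqslant\ell\leqslant h$.

To \textbf{lift} a subset of $V_{\ell+1}$ to $V_\ell$, given $j_\ell$ and the status of the spare element, choose one element from each of its pairs and add $j_\ell$ of the other pairs, making all choices uniformly at random.
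A uniformly random member of a cell is obtained by choosing $\alpha_h\in\mathcal O$ uniformly and lifting $h$ times.

\begin{lemma}\label{lem:typical}
Some mixture of uniform distributions on typical cells is a fractional $t$-design.
\end{lemma}

\begin{proof}
Define cells of level $\ell$ in the same way as cells, but starting from $n$-subsets of $V_\ell$.
Such a cell is typical if its sizes at levels $\ell,\dots,h$ are typical.
We show, by downward induction on $\ell$, that for every $n$ typical at level $\ell$ there is a fractional $t$-design on the $n$-subsets of $V_\ell$ that is a mixture of uniform distributions on typical cells of level $\ell$.
The case $\ell=h$ is Lemma~\ref{lem:top}, and the case $\ell=0$ is the assertion.

Let $\ell<h$.
By \eqref{eq:azuma}, all but a proportion $2e^{-\Lambda^2/2}\leqslant N_\ell^{-4t}$ of the $n$-subsets of $V_\ell$ contain a number $j$ of pairs with $|j-\mu_\ell(n)|\leqslant\sqrt k\,\Lambda$.
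By Lemma~\ref{lem:frac} with $\kappa=1$, these subsets support a fractional $t$-design.
Average it over all permutations of $V_\ell$ that preserve the pairing.
The result is a mixture of uniform distributions on orbits, each orbit being specified by $j$ and the status of the spare element.

The uniform distribution on such an orbit is the lift of a uniformly random $n'$-subset of $V_{\ell+1}$, where $n'\in\{n-2j,\,n-2j-1\}$.
Since $x-2\mu_\ell(x)$ has derivative in $[0,1]$, we have
\[
|n'-\bar k_{\ell+1}|\leqslant|n-\bar k_\ell|+2\sqrt k\,\Lambda+1,
\]
so $n'$ is typical at level $\ell+1$.

Given the $n'$-subset, the probability that its lift contains a $t$-set $\beta\subset V_\ell$ depends only on which of the at most $t$ pairs meeting $\beta$ belong to it.
We may therefore replace the uniform $n'$-subset by the fractional $t$-design supplied by induction, without changing the probability of containing any $t$-set.
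Doing this for each orbit gives the required mixture.
\end{proof}

\subsection{Integer weights}

\begin{lemma}\label{lem:int}
There are distinct cells $\fC_1,\dots,\fC_s$ and positive integers $w_1,\dots,w_s$ such that $\sum_ew_e\lambda_{\fC_e}(\beta)$ is the same for all $t$-sets $\beta$, and
\[
1\leqslant s=O(\Lambda^{3t}),\qquad\log w_e=O(\sqrt k\,\Lambda^{3t+4}).
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of permutations of $[v]$ generated by $G$ and the automorphisms of the individual trees.
It preserves every cell.
Let $D$ be its number of orbits on $t$-sets.
Using $G$, any $t$-set can be moved into the trees whose roots lie in $Z$, in $L$, or in a class $X_{i,\varepsilon}$ with $i\leqslant t$.
There are $O(\Lambda^2)$ such roots.
Within one tree, a non-empty set of leaves is determined up to automorphism by the heights of the least common ancestors of its consecutive members, read from left to right.
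Each height has $O(\Lambda)$ possible values. Hence $D=O(\Lambda^{3t})$.

For a typical cell $\fC$, put
\[
P_\fC(\beta)=\frac{\lambda_\fC(\beta)}{|\fC|},\qquad
d_\fC=\bigl((R)_t\bigr)^2\prod_{\ell=0}^{h-1}2^t\,(N_{\ell+1}-k_{\ell+1})_t .
\]
We claim that $d_\fC P_\fC(\beta)$ is an integer.
Generate a random member $\alpha$ of $\fC$ by lifting, and at each level record which of the at most $t$ ancestors of $\beta$ lie in $\alpha_\ell$.
Each record at level $h$ has probability a multiple of $1/((R)_t)^2$.
Given the record at level $\ell+1$, each record at level $\ell$ has probability a multiple of $1/(2^t(N_{\ell+1}-k_{\ell+1})_t)$.
The claim follows.

Thus $d_\fC P_\fC$ is a non-negative integer vector with $D$ coordinates, one for each orbit of $\Gamma$.
Its entries are at most $d_\fC=e^{O(\Lambda^2)}$.
By Lemma~\ref{lem:typical}, the all-ones vector lies in the cone spanned by these vectors.
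By Carath\'eodory's theorem, it is a positive combination of $s\leqslant D$ linearly independent ones, belonging to typical cells $\fC_1,\dots,\fC_s$.
Cramer's rule, applied to a non-singular $s\times s$ submatrix, gives positive integers $c_e$ such that $\sum_ec_ed_{\fC_e}P_{\fC_e}$ is a constant vector and $\log c_e=O(D\Lambda^2)$.

It remains to compare the sizes of the cells. Since $G$ acts freely on admissible sets,
\[
|\fC|=(R!)^2\prod_{\ell=0}^{h-1}2^{k_{\ell+1}}\binom{N_{\ell+1}-k_{\ell+1}}{j_\ell}.
\]
Between two typical cells, each $k_\ell$ and each $j_\ell$ changes by $O(\sqrt k\,\Lambda^2)$.
So the ratio of the $\ell$-th factors is a product of $O(\sqrt k\,\Lambda^2)$ integers in $[v]$ and reciprocals of such integers.
It follows that $|\fC_1|/|\fC_e|$ is a quotient of two positive integers whose logarithms are $O(\sqrt k\,\Lambda^4)$.
Let $Q$ be the product of the $s$ denominators. The integers
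\[
w_e=Q\,c_e\,d_{\fC_e}\,|\fC_1|/|\fC_e|
\]
have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $k\leqslant v/2$.
Take the cells and weights of Lemma~\ref{lem:int}, and choose $b=O(\sqrt k\,\Lambda^{3t+4})$ with $w_e\leqslant2^b$ for all $e$.
Since $\sqrt k\geqslant\Lambda^{10t}$, we have
\[
\frac{s+2b}{g}=O\left(\frac{\Lambda^{3t+6}}{\sqrt k}\right)=O(\Lambda^{6-7t})=o(1).
\]
Hence Theorem~\ref{thm:des} applies once $v$ is large enough.

If $k>v/2$, take an invertible matrix $A$ that works for block size $v-k$.
By Jacobi's identity, $\det\bigl(A^{-1}[[v]\setminus\alpha]\bigr)=\det A[\alpha]/\det A$.
So the integer matrix $\adj(A)$ produces the complementary design, which is a non-trivial $t$-design with block size $k$.
\end{proof}

\section{Two explicit constructions}\label{sec:ex}

\subsection{A 5-design from a conference matrix}

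A \textbf{skew-symmetric conference matrix} of order $n$ is a skew-symmetric matrix $S$ with off-diagonal entries $\pm1$ and $S^2=-(n-1)I$.
We use the following classical facts (see \cite{AK}).
The columns of a Hadamard matrix of order $12$ span an extended ternary Golay code, which has dimension $6$ and minimum weight $6$.
The supports of its words of weight $6$ form a $5$-$(12,6,1)$ design that is closed under taking complements.

\begin{theorem}\label{thm:12}
Let $S$ be a skew-symmetric conference matrix of order $12$.
Then $\fH_S(12,6,25)$ is a $5$-$(12,6,2)$ design.
\end{theorem}

\begin{proof}
Up to conjugation by signed permutation matrices, there are six skew-symmetric $6\times6$ matrices $M$ with off-diagonal entries $\pm1$ (see \cite{BC}).
Direct computation gives $\det(xI+M)=x^6+15x^4+cx^2+d$, with $c$ and $d=\det M$ as in Table~\ref{tab:six}.
Thus $\det(4I+S[\alpha])$ is divisible by $3$ exactly when $\det S[\alpha]=25$, and it is never divisible by $9$.

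\begin{table}[ht]
\centering
\begin{tabular}{c|cccccc}
$c$&15&39&47&55&63&63\\
$d$&1&9&1&25&49&81\\ \hline
$\det(4I+M)\bmod 9$&5&1&4&3&2&7
\end{tabular}
\caption{The six classes of matrices $M$.}
\label{tab:six}
\end{table}

Work over $\mathbb Z/9\mathbb Z$, and put $P=-(4I+S)$.
Since $(4I+S)^2=8(4I+S)-27I$, we have $P^2=P$. Also $P^\tr=I-P$.
The image of $P$ is therefore free of rank $6$, so $P=UW^\tr$ for some $12\times6$ matrices $U$ and $W$.
Writing $U_\alpha$ and $W_\alpha$ for their restrictions to the rows in a $6$-set $\alpha$, we obtain
\[
\det(4I+S[\alpha])\equiv\det U_\alpha\det W_\alpha\pmod 9.
\]

Modulo $3$, the column spaces of $U$ and $W$ are those of the Hadamard matrices $I+S$ and $I-S$.
Now $3$ divides $\det U_\alpha$ exactly when a non-zero word of the first code vanishes on $\alpha$, that is, when $\alpha$ is a block of its $5$-$(12,6,1)$ design.
The same holds for $W$ and the second code.
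The two designs share no block, as the product is never $0$ modulo $9$.
Hence $\fH_S(12,6,25)$ is their disjoint union.
\end{proof}

\subsection{Steiner systems and symmetric designs}

\begin{theorem}\label{thm:steiner}
Every $2$-$(v,k,1)$ design on $[v]$ with $k\geqslant3$ equals $\fH_A(v,k,a)$ for some integer matrix $A$ and some integer $a\neq0$.
\end{theorem}

\begin{proof}
Place a directed $k$-cycle on each block.
On each cycle, label $k-1$ arcs with new indeterminates and the last arc with the reciprocal of their product.
Let $A$ be the weighted adjacency matrix of the resulting digraph.

If $\alpha$ is a block, then it contains only the arcs of its own cycle, so $\det A[\alpha]=(-1)^{k-1}$.
If the $k$-set $\alpha$ is not a block, then each non-zero term of $\det A[\alpha]$ uses some arcs, but never all the arcs of one of our cycles.
Each such term is a non-constant Laurent monomial up to sign, so $\det A[\alpha]\neq(-1)^{k-1}$.
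Specialise and clear denominators as in the proof of Theorem~\ref{thm:des}.
\end{proof}

In particular, every finite projective plane is a symmetric design of the form $\fH_A(v,k,a)$.

\section{Concluding remarks and open problems}\label{sec:open}

Theorem~\ref{thm:main} covers every strength, but not every block size.
The weights in Lemma~\ref{lem:int} have a number of binary digits that grows with $v$, whereas a block supplies fewer than $k$ parities with which to realise them.
We have not optimised the exponent $20t$, but our argument does not reach bounded $k$.

\begin{question}
Given $t\geqslant4$, is there a fixed $k$ such that, for infinitely many $v$, some $\fH_A(v,k,a)$ is a non-trivial $t$-design?
\end{question}

The matrices of Theorem~\ref{thm:des} have very large entries and many distinct principal minors, and we use both features.
In particular, they do not satisfy the hypotheses of Theorem~\ref{thm:GS}.
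We leave the following undecided.

\begin{question}
Can $\fH_A(v,k,a)$ be a non-trivial $4$-design when the $k\times k$ principal minors of $A$ take only two values?
\end{question}

Finally, Theorem~\ref{thm:12} shows that small entries suffice for $t\leqslant5$.

\begin{question}
Does every $t$ occur for some matrix with entries in $\{0,\pm1\}$?
\end{question}

\end{document}
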